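\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\Ffrak}{\mathfrak{F}}
\newcommand{\gfrak}{\mathfrak{g}}

\begin{document}
\title{Abelian-by-Central Galois Groups of Fields:\\ a Short Proof of the Formal Description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a field $K$ contains a primitive $n$th root of unity.
A theorem of Topaz identifies the quotient $\Gal(K)^{(2)}/\Gal(K)^{(3)}$ of the mod-$n$ central descending series with an explicit group of functions $K\smallsetminus\{0,1\} \to (\Z/n)^2$.
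In this note we give a short proof, for all $n$ at once.
The identification is read off from the Galois action on two families of radicals, and its injectivity is reduced to the Merkurjev-Suslin theorem by extending a character of an abelian group.
No spectral sequence, Bockstein map, free presentation or computation of $\Hrm^2((\Z/n)^I,\Z/n)$ is involved.
\end{abstract}

\maketitle

\section{Introduction}

The mod-$n$ abelian-by-central Galois group $\Gal(K)/\Gal(K)^{(3)}$ lies just one step beyond Kummer theory, yet it retains a great deal of the arithmetic of $K$.
{\sc Min\'a\v{c}-Spira} \cite{MSp} related it to the Witt ring when $n=2$, {\sc Chebolu-Efrat-Min\'a\v{c}} \cite{CEM} recovered Galois cohomology from it, and its pro-$p$ analogue is the input to the anabelian program of {\sc Bogomolov} \cite{Bog}.
It is therefore useful to have a description of this group in terms of $K$ alone.

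For the central part $\Gal(K)^{(2)}/\Gal(K)^{(3)}$, such a description was found by {\sc Topaz} \cite{Top}, who deduced it from the Merkurjev-Suslin theorem.
The deduction has four ingredients: the Lyndon-Hochschild-Serre spectral sequence; a presentation of $\Hrm^2((\Z/n)^I,\Z/n)$ by cup products and Bocksteins, together with its dual; an evaluation of the transgression on cocycles of both kinds, in the tradition of {\sc Labute} \cite{Lab}; and a formula for the Bockstein map of $\Gal(K)$.
The closest earlier results are those of {\sc Efrat-Min\'a\v{c}} \cite{EM1}, \cite{EM2}, who express $\Gal(K)^{(3)}$ as an intersection of subgroups of small index when $n$ is a prime power.
They too work with the transgression, the group $\Hrm^2((\Z/n)^I,\Z/n)$ and the Bockstein formula.

In this note we prove Topaz's theorem without these four ingredients.
We work with functions $u$ on $\Gal(K)$ for which $u(st)-u(s)-u(t)$ is bilinear, and we allow their values to lie in the \emph{divisible} group $\Q/n\Z$.
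With these values, every character of the central part extends to such a function.
Subtracting the function attached to a single radical $\sqrt[n^2]{z}$ brings the values back into $\Z/n$, where the Merkurjev-Suslin theorem applies directly.
That theorem remains the one deep input, as it is in loc.cit.
We use only its injectivity half, and Remark \ref{rem:necessity} explains why this cannot be avoided.

The individual devices are classical.
Our functions are polynomial maps of degree two in the sense of {\sc Passi} \cite{Pas}, and Lemma \ref{lem:extension} is a profinite form of an idea from his treatment of the third dimension subgroup.
The triangular splitting of an alternating form in \S\ref{sec:injectivity} is standard, and also appears in \cite[\S2]{EM1}.
Lemma \ref{lem:radicals} gives explicit cochains for two known relations in Galois cohomology, namely the Steinberg relation and the Bockstein formula.
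Its first part rests on the familiar radical $\sqrt[n]{\prod_i(1-\omega^i\sqrt[n]{x})^i}$; see e.g. {\sc Hirano-Morishita} \cite[\S2.1]{HM}.

\subsection{Notation and the Main Theorem}
All maps are continuous, and subgroups of profinite groups are closed.
Fix $n \geq 1$.
We regard $\Lambda := \Z/n\Z$ as the $n$-torsion subgroup of the discrete group $\T := \Q/n\Z \cong \Q/\Z$.

For a profinite group $G$, write $[s,t] := s^{-1}t^{-1}st$ and
\[ G^{(1)} := G, \qquad G^{(i+1)} := [G,G^{(i)}]\cdot (G^{(i)})^n, \qquad \gfrak_i := G^{(i)}/G^{(i+1)}. \]
If $s,t \in G$ lift $\sigma,\tau \in \gfrak_1$, then the classes of $[s,t]$ and $s^n$ in $\gfrak_2$ are denoted by $[\sigma,\tau]$ and $\sigma^\pi$.
These classes generate $\gfrak_2$ topologically.
Since $\gfrak_2$ is central in $G/G^{(3)}$ and killed by $n$, they are independent of the lifts, and $[\bullet,\bullet]$ is bilinear and alternating.

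Let $K$ be a field of characteristic prime to $n$ which contains a primitive $n$th root of unity $\omega$, and write $\gfrak_i(K)$ for the groups $\gfrak_i$ of $\Gal(K)$.
\emph{Galois groups act on the right:} $a^{st} = (a^s)^t$.
For $x \in K^\times$, define $\chi_x : \Gal(K) \to \Lambda$ by $(\sqrt[n]{x})^s = \omega^{\chi_x(s)}\sqrt[n]{x}$, and put $s^\omega(x) := \chi_x(s)$.
By Kummer theory, every homomorphism $\Gal(K) \to \Lambda$ is some $\chi_x$, and $s \mapsto s^\omega$ induces an isomorphism $\gfrak_1(K) \cong \Hom(K^\times,\Lambda)$.

For $f,g \in \Hom(K^\times,\Lambda)$ and $x \in K\smallsetminus\{0,1\}$, set
\begin{align*}
\Phi^\omega(f,g)(x) &:= \bigl(f(x)g(1-x)-f(1-x)g(x), \ f(x)g(\omega)-f(\omega)g(x)\bigr), \\
\Psi^\omega(f)(x) &:= \bigl(\tbinom{n}{2}f(x)f(1-x), \ \tbinom{n}{2}f(x)f(\omega)+f(x)\bigr).
\end{align*}
Give $\Fun(K\smallsetminus\{0,1\},\Lambda^2)$ the product topology, and let $\Ffrak_K^\omega$ be its smallest closed subgroup containing all of these functions.

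\begin{theorem}[{\cite[Theorem 1]{Top}}]
\label{thm:main}
For $K$ and $\omega$ as above, there is a unique isomorphism of profinite groups $\Omega_K : \gfrak_2(K) \to \Ffrak_K^\omega$ such that, for all $\sigma,\tau \in \gfrak_1(K)$:
\begin{enumerate}
\item $\Omega_K([\sigma,\tau]) = \Phi^\omega(\sigma^\omega,\tau^\omega)$.
\item $\Omega_K(\sigma^\pi) = \Psi^\omega(\sigma^\omega)$.
\end{enumerate}
For every field extension $L|K$ one has $\Omega_K \circ \phi_2 = \res_K \circ\, \Omega_L$, where $\phi_2 : \gfrak_2(L) \to \gfrak_2(K)$ is the canonical map and $\res_K$ restricts functions to $K \smallsetminus\{0,1\}$.
\end{theorem}

We use right actions because the formulas of \cite{Top} then hold exactly as printed.
If automorphisms are composed on the left, as the notation of loc.cit.\ suggests, then formula (1) needs a minus sign and nothing else changes; see Remark \ref{rem:sign}.
The proof of Theorem \ref{thm:main} occupies \S\ref{sec:defect} and \S\ref{sec:galois}.

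\section{Functions with Bilinear Defect}
\label{sec:defect}

In this section $G$ is any profinite group.
The {\bf defect} of a function $u : G \to \T$ is
\[ \partial u(s,t) := u(st)-u(s)-u(t). \]
A function on $G \times G$ is called bilinear if it is a homomorphism in each variable.
Note that a $\Lambda$-valued bilinear function vanishes as soon as one argument lies in $G^{(2)}$.

\begin{lemma}
\label{lem:values}
Suppose that $u : G \to \T$ has bilinear defect $b$. Then
\[ u([s,t]) = b(s,t)-b(t,s) \qquad\text{and}\qquad u(s^n) = n\, u(s) + \tbinom{n}{2}\, b(s,s). \]
\end{lemma}
\begin{proof}
We have $st = ts\cdot[s,t]$ and $b(ts,[s,t]) = 0$, so $u([s,t]) = u(st)-u(ts) = b(s,t)-b(t,s)$.
For the second formula, sum the equations $u(s^{i+1})-u(s^i) = u(s) + i\, b(s,s)$ over $1 \leq i < n$.
\end{proof}

The first of these formulas is the only obstruction to extending a character of $G^{(2)}$ to a function with a prescribed defect.

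\begin{lemma}
\label{lem:extension}
Let $\lambda : G^{(2)} \to \Lambda$ be a homomorphism and let $b : G \times G \to \Lambda$ be bilinear, with $\lambda([s,t]) = b(s,t)-b(t,s)$ for all $s,t \in G$.
Then $\lambda$ extends to a function $u : G \to \T$ with $\partial u = b$.
\end{lemma}
\begin{proof}
The rule $(a,s)(a',t) := (a+a'+b(s,t),\,st)$ makes $E := \Lambda \times G$ a profinite group, and $\theta(a,s) := \lambda(s)-a$ is a homomorphism on the subgroup $D := \Lambda \times G^{(2)}$.
Lemma \ref{lem:values}, applied to the first projection $E \to \Lambda$, gives
\[ [(a,s),(a',t)] = \bigl(b(s,t)-b(t,s),\,[s,t]\bigr). \]
Hence $[E,E] \subset \ker\theta$.
So $\theta$ is a character of the subgroup $D/[E,E]$ of the abelian profinite group $E/[E,E]$, and by Pontryagin duality it extends to a homomorphism $\theta : E \to \T$.
The function $u(s) := \theta(0,s)$ extends $\lambda$.
Applying $\theta$ to $(0,s)(0,t) = (b(s,t),1)(0,st)$ yields $u(s)+u(t) = -b(s,t)+u(st)$.
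\end{proof}

\section{Galois Groups}
\label{sec:galois}

From now on $G = \Gal(K)$.
For $x,y \in K^\times$, consider the bilinear function
\[ \langle x,y\rangle : G \times G \to \Lambda, \qquad (s,t) \mapsto \chi_x(s)\chi_y(t). \]
This is the standard cocycle for $\chi_x \cup \chi_y$.
The injectivity half of the theorem of {\sc Merkurjev-Suslin} \cite{MS} (see also \cite[Theorem 8.6.5]{GS}) says that the kernel of
\[ K^\times \otimes K^\times \to \Hrm^2(G,\Lambda), \qquad x \otimes y \mapsto \chi_x \cup \chi_y, \]
is generated by $n \cdot (K^\times \otimes K^\times)$ and the tensors $y \otimes (1-y)$ with $y \neq 0,1$.
The $2$-coboundaries are exactly the defects of functions $G \to \Lambda$, so we may use it in the following form.
\begin{itemize}
\item[(MS)] \emph{If a $\Lambda$-linear combination of the $\langle x,y\rangle$ is the defect of a $\Lambda$-valued function, then it is equal to a finite sum $\sum_k \langle y_k,1-y_k\rangle$ with $y_k \in K \smallsetminus\{0,1\}$.}
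\end{itemize}

The two components of $\Omega_K$ will be given by the following functions.

\begin{lemma}
\label{lem:radicals}
There exist functions $u_x : G \to \Lambda$ for $x \in K\smallsetminus\{0,1\}$, and $v_x : G \to \T$ for $x \in K^\times$, such that:
\begin{enumerate}
\item $\partial u_x = \langle x,1-x\rangle$.
\item $\partial v_x = \langle x,\omega\rangle$ and $n\, v_x = \chi_x$; moreover $v_1 = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
To 1.
Fix $\sqrt[n]{x}$, and for each $i \in \Lambda$ choose an $n$th root $\eta_i$ of $1-\omega^i\sqrt[n]{x} \neq 0$.
Then $\eta_i^s = \omega^{c_i(s)}\,\eta_{i+\chi_x(s)}$ for certain functions $c_i : G \to \Lambda$, and applying $t$ to this equation gives
\[ c_i(st) = c_i(s)+c_{i+\chi_x(s)}(t). \]
Since $\prod_i \eta_i$ is an $n$th root of $1-x$, we have $\sum_i c_i = \chi_{1-x}$.
Thus $u_x := -\sum_i i\, c_i$ satisfies
\[ u_x(st) = u_x(s) - \sum_{j \in \Lambda} (j-\chi_x(s))\,c_j(t) = u_x(s)+u_x(t)+\chi_x(s)\chi_{1-x}(t). \]

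To 2.
Choose $\zeta$ with $\zeta^n = \omega$; it is a primitive $n^2$th root of unity.
Choose $\rho$ with $\rho^{n^2} = x$, taking $\rho = 1$ if $x=1$, and define $\kappa : G \to \Z/n^2\Z$ by $\rho^s = \zeta^{\kappa(s)}\rho$.
Taking $n$th powers shows that $\kappa \equiv \chi_x \bmod n$.
Since $\zeta^t = \zeta^{1+n\chi_\omega(t)}$, we have
\[ \kappa(st) = \kappa(s)+\kappa(t)+n\,\kappa(s)\chi_\omega(t). \]
Thus $v_x := \kappa/n$, with values in $\frac{1}{n}\Z/n\Z \subset \T$, has the stated properties.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:main} -- Construction of $\Omega_K$}
\label{sec:construction}
On $G^{(2)}$, the functions $u_x$ and $v_x$ have zero defect and are killed by $n$.
We therefore obtain a homomorphism
\[ \Omega : G^{(2)} \to \Fun(K\smallsetminus\{0,1\},\Lambda^2), \qquad \Omega(\gamma)(x) := (u_x(\gamma),\,v_x(\gamma)). \]
Substituting Lemma \ref{lem:radicals} into Lemma \ref{lem:values} gives, for all $s,t \in G$,
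\[ \Omega([s,t]) = \Phi^\omega(s^\omega,t^\omega) \qquad\text{and}\qquad \Omega(t^n) = \Psi^\omega(t^\omega). \]
If $t \in G^{(2)}$, then $t^\omega = 0$ and both expressions vanish.
Hence $\Omega$ kills $G^{(3)}$, and it induces a homomorphism $\Omega_K$ on $\gfrak_2(K)$ which satisfies (1) and (2).
This homomorphism carries a set of topological generators of the compact group $\gfrak_2(K)$ onto the defining generators of $\Ffrak_K^\omega$.
So its image is $\Ffrak_K^\omega$, and it is uniquely determined by (1) and (2).
In particular, it does not depend on the radicals chosen above.

\subsection{The Proof of Theorem \ref{thm:main} -- Injectivity}
\label{sec:injectivity}
Homomorphisms $\lambda : \gfrak_2(K) \to \Lambda$ separate points, so it is enough to show that each of them kills $\ker\Omega_K$.
Fix such a $\lambda$, and regard it as a function on $G^{(2)}$.

First we extend $\lambda$ to $G$.
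By continuity, the alternating bilinear form $\alpha(\sigma,\tau) := \lambda([\sigma,\tau])$ comes from a finite quotient $A = \bigoplus_{i=1}^r (\Z/d_i)\, e_i$ of $\gfrak_1(K)$, where $d_i \mid n$.
By Kummer theory of exponent $d_i$, the $i$th coordinate $G \to \Z/d_i$ is $\chi_{x_i} \bmod d_i$ for some $x_i \in K^\times$.
The image of $s \in G$ in $A$ is then $\sum_i \chi_{x_i}(s)\,e_i$, so
\[ b := \sum_{i<j}\alpha(e_i,e_j)\,\langle x_i,x_j\rangle \]
satisfies $b(s,t)-b(t,s) = \lambda([s,t])$.
By Lemma \ref{lem:extension}, $\lambda$ extends to $u : G \to \T$ with $\partial u = b$.

Next we move the values into $\Lambda$.
As $nb = 0$ and $n\lambda = 0$, the function $nu$ is a homomorphism which kills $G^{(2)}$.
It is therefore $\Lambda$-valued, and so $nu = \chi_z = n v_z$ for some $z \in K^\times$.
Thus $u-v_z$ takes values in $\Lambda$, and its defect is $b - \langle z,\omega\rangle$.

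By (MS), this defect is equal to some $\sum_k\langle y_k,1-y_k\rangle$.
Then $u-v_z-\sum_k u_{y_k}$ has zero defect.
It is a homomorphism $G \to \Lambda$, so it vanishes on $G^{(2)}$.
That is,
\[ \lambda(\gamma) = v_z(\gamma)+\sum_k u_{y_k}(\gamma) \qquad\text{for all } \gamma \in G^{(2)}. \]
If $\Omega(\gamma) = 0$, then every term on the right is zero, as required.

\subsection{The Proof of Theorem \ref{thm:main} -- Functoriality}
The canonical map $\phi : \Gal(L) \to \Gal(K)$ satisfies $\phi(s)^\omega = s^\omega|_{K^\times}$.
By (1) and (2), the homomorphisms $\Omega_K \circ \phi_2$ and $\res_K \circ\, \Omega_L$ therefore agree on all commutators and $n$th powers, and these generate $\gfrak_2(L)$ topologically.
Theorem \ref{thm:main} is proved. \qed

\section{Complements}

The two remarks below are not needed for the proof.

\begin{remark}[The Sign in Formula (1)]
\label{rem:sign}
Replace the product $st$ on $G$ by the composition $s \circ t = ts$.
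This leaves $\gfrak_i(K)$, $\sigma^\omega$ and $\sigma^\pi$ unchanged, and it negates $[\sigma,\tau]$.
For left actions, the same isomorphism $\Omega_K$ thus satisfies Theorem \ref{thm:main} with (1) replaced by
\[ \Omega_K([\sigma,\tau]) = -\Phi^\omega(\sigma^\omega,\tau^\omega). \]
In general, no other choice of $\Omega_K$ removes this sign.
Take $n = 3$ and $K = \mathbb{F}_4((X))$.
In the tame Galois group, let $s$ be a generator of inertia with $s^\omega(X) = 1$, and let $t$ lift the Frobenius $a \mapsto a^4$.
Then $s^\omega(\omega) = 0$ and $t^\omega(\omega) = 1$.
The relation $t \circ s \circ t^{-1} = s^4$ gives $[\sigma,\tau] = -\sigma^\pi$ for the classes $\sigma,\tau$ of $s,t$, in the left convention.
However, $\Phi^\omega(\sigma^\omega,\tau^\omega)(X)$ and $\Psi^\omega(\sigma^\omega)(X)$ both have second component $1$, and $1 \neq -1$ in $\Z/3$.
The discrepancy corresponds to the order of the factors in the Bockstein formula, which is $\chi_\omega \cup \chi_x$ in \cite[Lemma 4.1]{Top} and $\chi_x \cup \chi_\omega$ in \cite[\S3]{EM1}.
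\end{remark}

\begin{remark}[The Role of the Merkurjev-Suslin Theorem]
\label{rem:necessity}
The construction in \S\ref{sec:construction} does not use (MS).
On the other hand, any proof that $\Omega_K$ is injective reproves (MS) for odd primes $n$, as follows.

For such $n$, the map $x \otimes y \mapsto \langle x,y\rangle$ embeds $K^\times/n \otimes K^\times/n$ into the bilinear functions.
Suppose that a tensor $b$ is the defect of $w : G \to \Lambda$.
By Lemma \ref{lem:values}, $w$ induces a character of $\gfrak_2(K)$.
If $\Omega_K$ is injective, this character extends to $\Fun(K\smallsetminus\{0,1\},\Lambda^2)$, so $w$ agrees on $G^{(2)}$ with a finite sum $\sum_k u_{y_k}+\sum_l v_{z_l}$.
Evaluating at $n$th powers gives $\sum_l \chi_{z_l} = 0$.
Evaluating at commutators then shows that $b-\sum_k y_k \otimes (1-y_k)$ is symmetric.
Symmetric tensors vanish in $\mathrm{K}_2(K)/n$, because symbols are antisymmetric and $n$ is odd.
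Hence $b$ vanishes in $\mathrm{K}_2(K)/n$, which is (MS).
\end{remark}

\end{document}
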